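# Short Proofs for Perturbations of Geometrically Ergodic Reversible Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negrea and Rosenthal showed that a small $L_2(\pi)$ perturbation of a geometrically ergodic reversible Markov kernel is again geometrically ergodic, with stationary distribution close to $\pi$. We give a half-page proof of their theorem, with the same constants, from the Cauchy–Schwarz inequality and Banach's fixed point theorem. The main observation is that the perturbed kernel maps one explicit ball around $\pi$ into itself, and the radius of this ball is the claimed error bound. We also give direct proofs of their companion results on convergence in total variation and on reversible perturbations. No spectral theory, small sets or renewal theory is used.

## 1 Introduction

A Markov chain Monte Carlo (MCMC) algorithm is designed around a kernel $P$ whose stationary distribution $\pi$ is the target. When steps of $P$ are too costly, a nearby kernel $P_\epsilon$ is run in its place. One then needs to know whether $P_\epsilon$ has a stationary distribution, how far that distribution is from $\pi$, and how quickly it is approached.

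The main theorem of Negrea and Rosenthal [12, Theorem 3.4] answers these questions when $P$ is reversible and geometrically ergodic. The purpose of this paper is to give a simpler proof of it, which also shows where the error bound comes from.

### 1.1 Geometric Ergodicity

The hypothesis is that $P$ converges in $L_2(\pi)$ at rate $1-\alpha$, with a constant that may depend arbitrarily on the initial distribution. Repeated use of Cauchy–Schwarz turns this into a one-step contraction. If $P_\epsilon$ is within $\epsilon$ of $P$, it then sends a distribution at distance at most $r$ from $\pi$ to one at distance at most

$$(1-\alpha)r+\epsilon\sqrt{1+r^2}.$$

This equals $r$ exactly when $r=\epsilon/\sqrt{\alpha^2-\epsilon^2}$. The ball of that radius is therefore invariant, and $P_\epsilon$ is a contraction on it. Existence of the stationary distribution and the error bound follow together.

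### 1.2 Outline of the Paper

Section 2 compares our arguments with earlier ones. Section 3 states the main result, Theorem 3.2, and its companions, Theorems 3.4 and 3.6. Section 4 recalls how they apply to MCMC. The whole proof of the main result is Appendix A.1, and the companions are proved in Appendix A.2. Appendix B shows that a secondary claim of [12] needs a restriction.

## 2 Related Work

Negrea and Rosenthal [12] carry the bounds of Johndrow et al. [9] from uniform to geometric ergodicity. Their proof obtains a one-step contraction from the spectral characterization of Roberts and Rosenthal [15]. It constructs the stationary distribution $\pi_\epsilon$ by expanding $(P+(P_\epsilon-P))^n$ over binary words, and takes uniqueness from [3]. This yields the bound $\epsilon/(\alpha-\epsilon)$, which a further lemma improves.

We keep the two triangle inequalities in their Lemmas A.5 and A.6. We apply the first to an arbitrary point of a ball, rather than to a stationary distribution already constructed. The expansion, the Cauchy-sequence estimate, the separate check of stationarity and the preliminary bound all become unnecessary. A few lines replace each of the two quoted results.

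Cui et al. [2, Theorem 3.2] prove a related result for sufficiently small $\epsilon$, with unspecified constants, starting from a one-step spectral gap. The survey of Rudolf, Smith and Quiroz [17] gives the analogous one-step estimate in Wasserstein distance, for stationary distributions assumed to exist.

The tools in our main proof are classical. Stationary distributions are often obtained by contraction; see for example Hairer and Mattingly [5]. Lemma A.1 is a standard fact about symmetric operators (cf. Lax [11]). Decay on a dense class of functions is converted into an $L_2$ gap in [1] and [6], and the inner-product identity we use for this also appears in [12, Appendix D]. The uniqueness argument by Jordan decomposition is standard as well.

For total variation, [12] uses the hyper-small sets of Jain and Jamison [8] and a characterization of geometric ergodicity from [13, 15] that rests on renewal theory. For reversible perturbations it also uses Roberts and Tweedie [16] and spectral measures. We need none of these results. Kontoyiannis and Meyn [10] derive geometric ergodicity from a gap in $L_2$ of the chain's own stationary distribution, but $P_\epsilon$ need not have such a gap (Appendix B).

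Our total variation argument subtracts a kernel with bounded density, a device going back to Doeblin and developed by Hennion [7]. It also uses the fact that domination by the stationary distribution is preserved in time. Forré [4] exploits this fact to prove convergence without small sets, though without a rate.

## 3 Perturbation Bounds

### 3.1 Definitions and Notation

Let $(\mathcal X,\Sigma)$ be a measurable space. Kernels act on signed measures from the right. For a probability measure $\lambda$, the space $L_p(\lambda)$ consists of the signed measures $\nu\ll\lambda$ whose density has finite $p$-norm, and

$$L_{2,0}(\lambda)=\{\nu\in L_2(\lambda):\nu(\mathcal X)=0\}.$$

An unadorned $\|\cdot\|$ denotes the norm of $L_2(\pi)$ or the associated operator norm. We put $\|\nu\|_{\rm TV}=\sup_A|\nu(A)|$.

Cauchy–Schwarz gives $|\nu|(\mathcal X)\le\|\nu\|$. In particular, the probability measures in $L_2(\pi)$ form a closed set. For such a measure $\mu$ we have $\mu-\pi\perp\pi$, so

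$$\|\mu\|^2=1+\|\mu-\pi\|^2. \tag{3.1}$$

A $\lambda$-reversible Markov kernel is a bounded self-adjoint operator on $L_2(\lambda)$.

**Definition 3.1 (Geometric ergodicity).** Let $K$ be a Markov kernel with stationary distribution $m$, and let $\rho\in(0,1)$.

1. $K$ is *$L_2(\lambda)$-geometrically ergodic with factor $\rho$* if it maps $L_2(\lambda)$ into itself and each probability measure $\mu\in L_2(\lambda)$ has a finite $C(\mu)$ such that $\|\mu K^n-m\|_{L_2(\lambda)}\le C(\mu)\rho^n$ for all $n$.
2. $K$ is *$\lambda$-a.e.-TV geometrically ergodic with factor $\rho$* if $\lambda$-almost every $x$ has a finite $C(x)$ such that $\|\delta_xK^n-m\|_{\rm TV}\le C(x)\rho^n$ for all $n$.

### 3.2 Assumptions

Fix $0<\epsilon<\alpha<1$ and assume the following.

- $P$ is a $\pi$-reversible Markov kernel that is $L_2(\pi)$-geometrically ergodic with factor $1-\alpha$.
- $P_\epsilon$ is a Markov kernel mapping $L_2(\pi)$ into itself, and $\|P-P_\epsilon\|\le\epsilon$.
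- $P_\epsilon$ is $\pi$-irreducible: for every $x$ and every $A$ with $\pi(A)>0$, some $n\ge1$ has $P_\epsilon^n(x,A)>0$.

In [12] it is also assumed that $P$ is irreducible, that both kernels are aperiodic, and that $\Sigma$ is countably generated. We use only the last of these, and only in Theorem 3.4(i). From now on,

$$\rho=1-(\alpha-\epsilon),\qquad r=\frac{\epsilon}{\sqrt{\alpha^2-\epsilon^2}}.$$

### 3.3 Convergence Rates and Closeness of Stationary Distributions

**Theorem 3.2 (Main theorem; [12, Theorem 3.4]).** *Under the assumptions of Section 3.2, $P_\epsilon$ has a unique stationary distribution $\pi_\epsilon$. It belongs to $L_2(\pi)$ and satisfies $\|\pi-\pi_\epsilon\|\le r$. For every probability measure $\mu\in L_2(\pi)$ and every $n\ge0$,*

$$\|\mu P_\epsilon^n-\pi_\epsilon\|\le\rho^n\|\mu-\pi_\epsilon\|,\qquad \|\mu P_\epsilon^n-\pi\|\le\rho^n\|\mu-\pi_\epsilon\|+r.$$

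*In particular, $P_\epsilon$ is $L_2(\pi)$-geometrically ergodic with factor $\rho$.*

The proof is in Appendix A.1. The following example shows that the radius $r$ cannot be reduced, for any $\alpha$ and $\epsilon$.

**Example 3.3.** On two points, choose positive distributions $\pi,\eta$ with $\|\eta-\pi\|=r$. This is possible if one mass of $\pi$ is small enough. Put $\beta=\alpha/(1+r^2)$ and

$$P(x,\cdot)=(1-\alpha)\delta_x+\alpha\pi,\qquad P_\epsilon(x,\cdot)=(1-\beta)\delta_x+\beta\eta.$$

The operator $P_\epsilon-P$ sends $\eta$ to $\alpha(\eta-\pi)$. It annihilates $\pi-\eta/(1+r^2)$, which is nonzero and orthogonal to $\eta$. Its norm is therefore $\alpha r/\sqrt{1+r^2}=\epsilon$, while $\pi_\epsilon=\eta$. ◁

The next two theorems transfer the convergence to other norms.

**Theorem 3.4 (Other norms; cf. [12, Theorem 3.12]).** *Under the assumptions of Section 3.2:*

*(i) If $\Sigma$ is countably generated, then $P_\epsilon$ is $\pi$-a.e.-TV geometrically ergodic with some factor less than one. The same then holds $\pi_\epsilon$-a.e.*

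*(ii) Every probability measure $\mu\in L_\infty(\pi_\epsilon)$ satisfies*
$$\|\mu P_\epsilon^n-\pi_\epsilon\|_{L_1(\pi_\epsilon)}\le\rho^n\|\mu-\pi_\epsilon\|<\infty.$$

*(iii) If $\pi\le M\pi_\epsilon$ for a constant $M$, then every probability measure $\mu\in L_2(\pi)$ satisfies*
$$\|\mu P_\epsilon^n-\pi_\epsilon\|_{L_2(\pi_\epsilon)}\le M^{1/2}\rho^n\|\mu-\pi_\epsilon\|.$$

**Remark 3.5.** Part (iii) is the inequality that the computation in [12] establishes. The statement there asserts geometric convergence from every $\mu\in L_2(\pi_\epsilon)$. Appendix B shows that this can fail when $P_\epsilon$ is not reversible. The main theorem is unaffected. ◁

**Theorem 3.6 (Reversible perturbations; [12, Theorem 3.14]).** *Under the assumptions of Section 3.2, if $P_\epsilon$ is $\pi_\epsilon$-reversible, then every probability measure $\mu\in L_2(\pi_\epsilon)$ satisfies*

$$\|\mu P_\epsilon^n-\pi_\epsilon\|_{L_2(\pi_\epsilon)}\le\rho^n\|\mu-\pi_\epsilon\|_{L_2(\pi_\epsilon)}\le\rho^n\|\mu\|_{L_2(\pi_\epsilon)}.$$

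Both theorems are proved in Appendix A.2.

## 4 Application to Markov Chain Monte Carlo

We recall the estimate of [12, Theorem 4.1]. Let $P$ be a Metropolis–Hastings kernel whose proposal kernel $Q$ is bounded on $L_2(\pi)$. Let $P_\epsilon$ use the same proposal, with acceptance probabilities (averaged over any noise) changed by at most $\kappa$.

For a signed measure $\nu$, the accepted part of $\nu P$ changes by at most $\kappa|\nu|Q$, and the rejected part by at most $\kappa|\nu|$. Hence $\|P-P_\epsilon\|\le\kappa(1+\|Q\|)$. If $P$ has factor $1-\alpha$ and $P_\epsilon$ is $\pi$-irreducible, Section 3 applies with $\epsilon=\kappa(1+\|Q\|)$ whenever this is less than $\alpha$.

## References

1. P. H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. *Ann. Appl. Probab.* 15 (2005).
2. T. Cui, J. Dong, A. Jasra and X. T. Tong. Convergence speed and approximation accuracy of numerical MCMC. arXiv:2203.03104.
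3. R. Douc, E. Moulines, P. Priouret and P. Soulier. *Markov Chains*. Springer, 2018.
4. P. Forré. A direct route to Markov chain convergence via asymptotic equivalence with the target. arXiv:2608.03353.
5. M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. arXiv:0810.2777.
6. M. Hairer, A. M. Stuart and S. J. Vollmer. Spectral gaps for a Metropolis–Hastings algorithm in infinite dimensions. *Ann. Appl. Probab.* 24 (2014).
7. H. Hennion. Quasi-compactness and absolutely continuous kernels, applications to Markov chains. arXiv:math/0606680.
8. N. Jain and B. Jamison. Contributions to Doeblin's theory of Markov processes. *Z. Wahrsch. Verw. Gebiete* 8 (1967).
9. J. E. Johndrow, J. C. Mattingly, S. Mukherjee and D. Dunson. Approximations of Markov chains and Bayesian inference. arXiv:1508.03387.
10. I. Kontoyiannis and S. P. Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. *Probab. Theory Related Fields* 154 (2012).
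11. P. D. Lax. Symmetrizable linear transformations. *Comm. Pure Appl. Math.* 7 (1954).
12. J. Negrea and J. S. Rosenthal. Approximations of geometrically ergodic reversible Markov chains. arXiv:1702.07441. Statement numbers refer to the arXiv version.
13. E. Nummelin and R. L. Tweedie. Geometric ergodicity and R-positivity for general Markov chains. *Ann. Probab.* 6 (1978).
14. D. Revuz. *Markov Chains*, 2nd ed. North-Holland, 1984.
15. G. O. Roberts and J. S. Rosenthal. Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* 2 (1997).
16. G. O. Roberts and R. L. Tweedie. Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. *J. Appl. Probab.* 38A (2001).
17. D. Rudolf, A. Smith and M. Quiroz. Perturbations of Markov chains. arXiv:2404.10251.

## A Proofs

### A.1 Proof of Theorem 3.2

**Lemma A.1.** *Let $T$ be a bounded self-adjoint operator on a Hilbert space. If a vector $\nu$ satisfies $\|\nu T^n\|\le Cs^n$ for all $n\geq1$, then $\|\nu T\|\le s\|\nu\|$.*

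*Proof.* We may assume $\|\nu\|=1$. Then $\|\nu T^n\|^2=\langle\nu T^{2n},\nu\rangle\le\|\nu T^{2n}\|$. By induction, $\|\nu T\|^n\le\|\nu T^n\|\le Cs^n$ whenever $n$ is a power of two. Take $n$th roots and let $n\to\infty$. ∎

*Proof of Theorem 3.2.* Each $\nu\in L_{2,0}(\pi)$ is a multiple of a difference of two probability measures in $L_2(\pi)$, by normalizing its positive and negative parts. So $\|\nu P^n\|=O((1-\alpha)^n)$. Lemma A.1 and $\|P-P_\epsilon\|\le\epsilon$ now give

$$\|\nu P\|\le(1-\alpha)\|\nu\|,\qquad\|\nu P_\epsilon\|\le\rho\|\nu\|\qquad(\nu\in L_{2,0}(\pi)). \tag{A.1}$$

Let $B$ be the closed set of probability measures $\mu$ with $\|\mu-\pi\|\le r$. For $\mu\in B$, (3.1) and (A.1) give

$$\|\mu P_\epsilon-\pi\|\le\|(\mu-\pi)P\|+\|\mu(P_\epsilon-P)\|\le(1-\alpha)r+\epsilon\sqrt{1+r^2}=r.$$

Thus $P_\epsilon$ maps $B$ into itself, and it is a contraction there by (A.1). Banach's theorem provides a fixed point $\pi_\epsilon\in B$. Iterating (A.1) from $\nu=\mu-\pi_\epsilon$ gives the first displayed bound of the theorem. The triangle inequality gives the second.

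Only uniqueness among all probability measures remains, and this is where irreducibility enters. Suppose $\sigma\ne\pi_\epsilon$ is also stationary, and put $\lambda=\sigma-\pi_\epsilon$. The measure $\lambda^+P_\epsilon$ dominates both $\lambda$ and $0$, hence $\lambda^+$. It has the same mass as $\lambda^+$, so they are equal. Therefore $\lambda^+$ and $\lambda^-$ are nonzero, stationary and mutually singular. But a nonzero stationary measure $\eta$ charges every $A$ with $\pi(A)>0$, since

$$\eta(A)=\sum_{n\ge1}2^{-n}\eta P_\epsilon^n(A)>0.$$

Two measures with this property cannot be mutually singular. ∎

### A.2 Proofs of Theorems 3.4 and 3.6

In this subsection $K=P_\epsilon$ and $m=\pi_\epsilon$.

Part (i) of Theorem 3.4 uses one standard measurability fact, a consequence of martingale convergence [14, Chapter 1]. If $\Sigma$ is countably generated, there are jointly measurable functions $p_k\ge0$ such that, for every $x$, the function $p_k(x,\cdot)$ is a density of the $m$-absolutely continuous part of $K^k(x,\cdot)$.

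*Proof of Theorem 3.4(i).* Let $\Pi(x,\cdot)=m$ and $c=1+\|m\|$. Applying (A.1) to $\nu-\nu(\mathcal X)m$ shows that

$$\|K^n-\Pi\|\le c\rho^n. \tag{A.2}$$

*Step 1: remove a piece dominated by $m$.* Some $p_k$ is positive on a set of positive $m\otimes m$-measure. Otherwise there would be a point $x$ with $K^k(x,\cdot)\perp m$ for all $k\ge1$. Then some set $A$ would have $m(A)=1$ and $K^k(x,A)=0$ for all $k\ge1$. Since $m\ll\pi$, this contradicts irreducibility.

Fix such a $k$ and define

$$S(x,dy)=\min\{1,p_k(x,y)\}\,m(dy),\qquad R=K^k-S.$$

Then $R$ is sub-Markov and $q:=mR(\mathcal X)<1$. Also $R$ is bounded on $L_2(\pi)$, because $|\nu R|\le|\nu|K^k$.

*Step 2: make the remainder contract.* We have $\Pi R\Pi=q\Pi$. So for fixed $l\ge 1$, (A.2) gives

$$(RK^j)^l\longrightarrow(R\Pi)^l=q^{\,l-1}R\Pi\qquad(j\to\infty)$$

in operator norm. Choose $l$ and then $j$ so that $T=RK^j$ satisfies $\|T^l\|\le\rho$. Put $N=k+j$, so that $K^N-T=SK^j$.

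Every row of $S$ lies between $0$ and $m$. This property survives multiplication by $K$ on the right and by a sub-Markov kernel on the left. Hence every row of

$$K^{Nln}-T^{ln}=\sum_{i=0}^{ln-1}T^i\,SK^j\,K^{N(ln-1-i)}$$

lies between $0$ and $ln\cdot m$, and so has norm at most $c\,l\,n$.

*Step 3: run $n$ more steps.* Put $t=Nl+1$ and write

$$\delta_xK^{tn}-m=\delta_xT^{ln}(K^n-\Pi)+\delta_x(K^{Nln}-T^{ln})(K^n-\Pi).$$

The first term is a difference of two nonnegative measures, each of mass $T^{ln}(x,\mathcal X)$. The second is bounded by Step 2 and (A.2). Therefore

$$\|\delta_xK^{tn}-m\|_{\rm TV}\le b_n(x):=T^{ln}(x,\mathcal X)+c^2\,l\,n\,\rho^n.$$

Since $\pi T^{ln}(\mathcal X)\le\|\pi T^{ln}\|\le\rho^n$, we have $\int b_n\,d\pi\le(1+c^2\,l\,n)\rho^n$. Fix $\theta\in(\rho,1)$. Then $W=\sum_{n\ge0}\theta^{-n}b_n$ is $\pi$-integrable, so it is finite $\pi$-a.e. Total variation distance to $m$ does not increase with time, so for all $s\ge0$,

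$$\|\delta_xK^s-m\|_{\rm TV}\le W(x)\,\theta^{\lfloor s/t\rfloor}\le\theta^{-1}W(x)\,(\theta^{1/t})^s.\qquad∎$$

*Proof of Theorem 3.4(ii) and (iii).* Put $\nu=\mu K^n-m$. In (ii), $\mu$ is bounded by a multiple of $m$. So $\mu\in L_2(\pi)$, $\nu\ll m$, and $\|\nu\|_{L_1(m)}=|\nu|(\mathcal X)\le\|\nu\|$. In (iii),

$$\|\nu\|^2_{L_2(m)}=\int\Big(\frac{d\nu}{d\pi}\Big)^2\frac{d\pi}{dm}\,d\pi\le M\|\nu\|^2.$$

In both cases Theorem 3.2 finishes the proof. ∎

*Proof of Theorem 3.6.* Let $\nu=fm$ with $f$ bounded and $\nu(\mathcal X)=0$. Then $\nu\in L_{2,0}(\pi)$. By self-adjointness in $L_2(m)$ and (A.1),

$$\|\nu K^n\|_{L_2(m)}^2=\int f\,d(\nu K^{2n})\le\|f\|_\infty\|\nu K^{2n}\|\le\|f\|_\infty\|\nu\|\rho^{2n}.$$

Lemma A.1, applied in $L_2(m)$, gives $\|\nu K\|_{L_2(m)}\le\rho\|\nu\|_{L_2(m)}$. Such $\nu$ are dense in $L_{2,0}(m)$, so the inequality holds on that whole space. Iterate it from $\mu-m$, and use (3.1) with $m$ in place of $\pi$. ∎

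## B A Non-Reversible Perturbation Need Not Be $L_2(\pi_\epsilon)$-Geometrically Ergodic

We use a renewal chain, as in [12, Appendix C], but with sparse jumps. Let $\mathcal X=\{0,1,2,\dots\}$ and $\pi_j=(1-t^3)t^{3j}$, for a small $t>0$. Set $a_j=t^{2j}$ when $j$ is a positive square, $a_j=0$ for other $j\ge1$, and $a_0=1-\sum_{j\ge1}a_j$. Define

$$K(0,j)=a_j,\qquad K(j,j-1)=1\quad(j\ge1).$$

This chain is irreducible and aperiodic. In the orthonormal basis $e_j=\sqrt{\pi_j}\,\delta_j$ of $L_2(\pi)$,

$$e_0K=a_0e_0+\sum_{i\ge1}t^{i^2/2}e_{i^2},\qquad e_jK=t^{3/2}e_{j-1}\quad(j\ge1).$$

Let $\Pi_\pi(x,\cdot)=\pi$. As $t\to0$, the matrices of $K$ and $\Pi_\pi$ both converge in operator norm to the orthogonal projection onto $e_0$. Take $P=\frac14I+\frac34\Pi_\pi$, so that $\|P-\Pi_\pi\|=\frac14$. For small $t$, the assumptions of Section 3.2 hold with $P_\epsilon=K$, $\alpha=\frac34$ and $\epsilon=\frac12$.

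The stationary distribution of $K$ is $m_j=m_0\sum_{i\ge j}a_i$. For $j\ge1$ we have $m_j\ge m_0t^{2(\sqrt j+1)^2}$, so $\pi_j/m_j$ is bounded. Moreover, $m_j$ takes a constant value $w_i$ on $i^2<j\le(i+1)^2$, and $w_i$ decays exponentially. Let

$$\mu=Z^{-1}\sum_{i\ge1}\frac{\sqrt{w_i}}{i}\,\delta_{(i+1)^2},$$

where $Z$ makes $\mu$ a probability measure. Then $\mu\in L_2(m)$, because $\sum i^{-2}<\infty$. After $n$ steps, the mass that started at $(n+1)^2$ sits at $n^2+n+1$, where $m$ still equals $w_n$. Therefore

$$\|\mu K^n-m\|_{L_2(m)}\ge\frac1{Zn}-\sqrt{w_n},$$

which does not decay geometrically.
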